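# Ambient vector potential, stability of magnetized plasmas, and the photon mass

Claude

*Autonomous unpublished manuscript*

## Abstract

If the photon has a mass, a plasma carries an extra current proportional to the vector potential $\mathbf A$. We show that this current destabilizes the plasma even when it exerts no force. For a cell of radius $R$ in a nearly uniform field $B$, the absence of rapidly growing disturbances requires $m_\gamma^2|\mathbf A|<40B/R$, where $m_\gamma$ is the inverse Compton length. Nothing is assumed about the size or direction of the ambient $\mathbf A$. A second inequality covers turbulent media. With typical interstellar parameters the two give $m_{ph}\lesssim4\times10^{-56}$ g and $m_{ph}\lesssim8\times10^{-56}$ g. Both are over ten times below the value projected for bench-top Aharonov–Bohm experiments, and over four orders of magnitude below the adopted solar-wind limit. Neither uses the global assumptions behind the smaller Galactic estimates, which remain unadopted.

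## 1. Introduction

In the Aharonov–Bohm (AB) effect only the circulation of $\mathbf A$ is observable. In Proca's theory the potential itself is physical, with effects proportional to $m_\gamma^2$, where $m_\gamma=m_{ph}c/\hbar$. Boulware and Deser [1] used the AB effect to constrain this quantity, and other interferometric proposals followed [2]. Spavieri and Gillies [3] projected that a scalar AB experiment could reach $m_{ph}\simeq10^{-54}$ g, given very long coherence times.

Established limits remain far from that figure. The Particle Data Group adopts Ryutov's solar-wind value, $10^{-18}$ eV or $1.8\times10^{-51}$ g [4], and the Juno data on Jupiter give a comparable one [5]. Torsion balances [6] bound only the product $m_\gamma^2|\mathbf A|$, at $10^{-11}$ to $10^{-13}$ T/m. Ryutov [7] gained about nine orders of magnitude on this product from the force it would exert on the solar wind. As Goldhaber and Nieto [8] stress, such a product yields no mass limit if $\mathbf A$ happens to be small where it is measured.

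Following an idea of Yamaguchi, Chibisov [9] and Adelberger, Dvali and Gruzinov [10] inferred values near $10^{-59}$ g from the large-scale stresses of the Galactic field. These estimates rest on assumptions about the field's global structure and virial balance. They are classed as speculative in Ref. [8], and Ryutov, Budker and Flambaum [11] treat Compton lengths below a parsec as still allowed.

The purpose of this article is to get below $10^{-54}$ g using local dynamics only, with the interstellar plasma as the detector. The obstacle is that the force $m_\gamma^2\mathbf A\times\mathbf B$ does not respond to the component of $\mathbf A$ along the field. We overcome it with the instability that Bell [12] found for cosmic-ray currents. To our knowledge, its appearance in Proca theory and the bounds (16) and (22) are new.

We consider a Proca mass throughout. A mass generated by a light Higgs field can evade large-scale bounds through vortices or symmetry restoration [10, 13].

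## 2. Equations for a plasma with massive photons

We absorb a factor $\sqrt{4\pi}$ in the fields, so that the magnetic pressure is $B^2/2$. The nonrelativistic equations of a perfectly conducting fluid are [4, 11]

$$
\mathbf J=\nabla\times\mathbf B+m_\gamma^2\mathbf A,\qquad \mathbf B=\nabla\times\mathbf A,\qquad\nabla\cdot\mathbf A=0, \tag{1}
$$

$$
\rho\frac{d\mathbf v}{dt}=-\nabla p+\mathbf J\times\mathbf B+\rho\mathbf g,\qquad \partial_t\mathbf A=\mathcal P(\mathbf v\times\mathbf B), \tag{2}
$$

together with continuity and an adiabatic law of index $\Gamma$. Here $\mathbf g$ is a fixed gravitational field, and $\mathcal P$ is the orthogonal projection that removes the gradient part of a vector field. As usual we drop the electric force $m_\gamma^2\phi\mathbf E$, which is of relative order $v/c$ when $|\phi|\lesssim|\mathbf A|$.

A coherent field in equilibrium does not by itself limit the mass. With $p$ and $\rho$ constant and $\mathbf g=0$,

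$$
\mathbf B=B_0(\cos\kappa z,-\sin\kappa z,0),\qquad\mathbf A=\mathbf B/\kappa \tag{3}
$$

is an exact static solution for every $m_\gamma$ and every coherence length $1/\kappa$. We must therefore ask whether such equilibria are stable.

Let $\boldsymbol\xi$ be a small displacement from any static equilibrium. It produces the changes

$$
\mathbf a=\mathcal P(\boldsymbol\xi\times\mathbf B),\quad \mathbf b=\nabla\times\mathbf a,\quad \delta\rho=-\nabla\cdot(\rho\boldsymbol\xi),\quad \delta p=-\boldsymbol\xi\cdot\nabla p-\Gamma p\nabla\cdot\boldsymbol\xi,
$$

and obeys

$$
\rho\ddot{\boldsymbol\xi}=\mathcal F\boldsymbol\xi\equiv-\nabla\delta p+(\nabla\times\mathbf b+m_\gamma^2\mathbf a)\times\mathbf B+\mathbf J\times\mathbf b+\mathbf g\,\delta\rho .
$$

We take displacements that decay at infinity or vanish on a boundary, so that surface terms drop out.

The energy principle of Bernstein et al. [14] survives the mass term. For two displacements, put $\mathbf w=\boldsymbol\xi\cdot\nabla\boldsymbol\eta-\boldsymbol\eta\cdot\nabla\boldsymbol\xi$. Then

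$$
\boldsymbol\eta\times\mathbf b_\xi-\boldsymbol\xi\times\mathbf b_\eta=\mathbf w\times\mathbf B+\nabla[\mathbf B\cdot(\boldsymbol\eta\times\boldsymbol\xi)].
$$

Since $\nabla\cdot\mathbf J=0$ and $\nabla\times\mathbf g=0$, integration by parts gives

$$
\int(\boldsymbol\eta\cdot\mathcal F\boldsymbol\xi-\boldsymbol\xi\cdot\mathcal F\boldsymbol\eta)=\int\mathbf w\cdot(\mathbf J\times\mathbf B-\nabla p+\rho\mathbf g)=0 .
$$

Hence $\frac12\int\rho\dot{\boldsymbol\xi}^2+W$ is conserved, where $W=-\frac12\int\boldsymbol\xi\cdot\mathcal F\boldsymbol\xi$. When $\nabla\cdot\boldsymbol\xi=0$,

$$
2W=\int\left[\mathbf b^2+m_\gamma^2\mathbf a^2+\mathbf J\cdot(\boldsymbol\xi\times\mathbf b)+(\boldsymbol\xi\cdot\mathbf g)(\boldsymbol\xi\cdot\nabla\rho)\right]. \tag{4}
$$

A negative $W$ gives a growth rate, by the argument of Laval, Mercier and Pellat [15]. Let $I=\int\rho\boldsymbol\xi^2$, and start from a displacement with $2W=-\gamma^2I$ and $\dot{\boldsymbol\xi}=\gamma\boldsymbol\xi$. The conserved energy is zero, so $\ddot I=4\int\rho\dot{\boldsymbol\xi}^2\ge\dot I^2/I$ by the Schwarz inequality. Thus $\ln I$ is convex with initial slope $2\gamma$, and

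$$
I(t)\ge I(0)e^{2\gamma t}. \tag{5}
$$

Only the initial displacement needs to be divergence-free. The fluid may be compressible.

### 2.1 Propagation of Alfvén waves in an ambient potential

The mechanism appears in an exact solution for an unbounded incompressible fluid of uniform density. Let $\boldsymbol\xi(z,t)$ be perpendicular to $\hat{\mathbf z}$, let a prime denote $\partial_z$, and take

$$
\mathbf A=\mathbf A_0+\tfrac12B_0\hat{\mathbf z}\times\mathbf x+B_0\boldsymbol\xi\times\hat{\mathbf z},\qquad \mathbf B=B_0(\hat{\mathbf z}+\boldsymbol\xi'),\qquad\mathbf v=\dot{\boldsymbol\xi}.
$$

The induction equation holds identically and $\mathbf v\cdot\nabla\mathbf v=0$. Up to gradients, $(\nabla\times\mathbf B)\times\mathbf B=B_0^2\boldsymbol\xi''$ and

$$
\mathbf A\times\mathbf B=A_{0z}B_0\,\hat{\mathbf z}\times\boldsymbol\xi'-B_0^2\boldsymbol\xi-\tfrac12B_0^2(\mathbf x\cdot\boldsymbol\xi')\hat{\mathbf z}.
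$$

Moreover $(\mathbf x\cdot\boldsymbol\xi')\hat{\mathbf z}=\nabla(\mathbf x\cdot\boldsymbol\xi)-\boldsymbol\xi$. The gradients are absorbed in the pressure, so $\boldsymbol\xi\propto e^{\gamma t}(\cos kz,-\sin kz,0)$ is a solution when

$$
\rho\gamma^2=m_\gamma^2A_{0z}B_0k-B_0^2\left(k^2+\tfrac12m_\gamma^2\right). \tag{6}
$$

For $m_\gamma|A_{0z}|\gg B_0$ this is Bell's dispersion relation, with the Proca current in place of the cosmic-ray current. One circular polarization grows, at rates up to $m_\gamma^2|A_{0z}|/2\sqrt\rho$. We have not linearized, so this wave does not saturate at small amplitude.

## 3. Stability test for a finite cell

In a real medium the field is uniform only over a limited region, and the variation of $\mathbf A$ there is unknown. Consider a ball of radius $R$ in a static equilibrium, with field $B_0\hat{\mathbf z}$ at its centre. Force balance reads

$$
\mathbf K\times\mathbf B=\mathbf f,\qquad \mathbf K\equiv m_\gamma^2\mathbf A,\qquad\mathbf f\equiv\nabla p-\rho\mathbf g-(\nabla\times\mathbf B)\times\mathbf B . \tag{7}
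$$

We call the ball a *quiet cell* if, throughout it,

$$
|\nabla\mathbf B|\le\frac{B_0}{10R},\qquad|\mathbf f|\le\frac{B_0^2}{R},\qquad|\nabla\mathbf f|\le\frac{B_0^2}{R^2},\qquad|\mathbf g||\nabla\rho|\le\frac{B_0^2}{R^2}. \tag{8}
$$

The norm of a matrix is the root of the sum of its squared entries. These conditions involve neither $\mathbf A$ nor $m_\gamma$. We use units $R=B_0=1$ and write $\Lambda=|\mathbf K(0)|$.

**a) Variation of the potential.** At any point, take the third axis along the local $\mathbf B$ and put $S_{ij}=\partial_iK_j$. Differentiating (7) gives

$$
T\equiv\Big[\sum_i(S_{i1}^2+S_{i2}^2)\Big]^{1/2}\le\frac{|\nabla\mathbf f|+|\mathbf K||\nabla\mathbf B|}{|\mathbf B|}.
$$

The equations $\nabla\times\mathbf K=m_\gamma^2\mathbf B$ and $\nabla\cdot\mathbf K=0$ read

$$
S_{13}=S_{31},\quad S_{23}=S_{32},\quad S_{12}-S_{21}=m_\gamma^2|\mathbf B|,\quad S_{33}=-S_{11}-S_{22}.
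$$

Therefore $|\nabla\mathbf K|\le\sqrt3\,T$ and $m_\gamma^2|\mathbf B|\le\sqrt2\,T$. At the centre the second inequality gives

$$
m_\gamma^2\le\sqrt2\,(1+\Lambda/10). \tag{9}
$$

Since $|\mathbf B|\ge0.9$, the first gives $|\nabla\mathbf K|\le(\sqrt3/9)(10+|\mathbf K|)$. Integrating along a radius,

$$
|\mathbf K-\mathbf K(0)|\le(e^{\sqrt3/9}-1)(10+\Lambda)\le0.213\,(10+\Lambda).
$$

Adding $|\nabla\times\mathbf B|\le\sqrt2/10$, and using (7) at the centre, we have

$$
|\mathbf J-\mathbf K(0)|\le0.213\Lambda+2.28,\qquad|K_z(0)|\ge\Lambda-1 . \tag{10}
$$

**b) Trial displacement.** Let $\psi=(1-r^2)^2$ in the ball and $\psi=0$ outside, and take

$$
\boldsymbol\xi\propto\nabla\times(\psi\,\mathbf e\,e^{ikz}),\qquad\mathbf e=(\hat{\mathbf x}+i\hat{\mathbf y})/\sqrt2,\qquad k=\pm3,
$$

where $k$ has the sign of $K_z(0)$. This field is divergence-free and vanishes on the boundary. With $\|\cdot\|$ the $L^2$ norm, radial integration gives

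$$
\|\nabla\psi\|^2=11\|\psi\|^2,\qquad\|\nabla^2\psi\|^2=\tfrac{495}{2}\|\psi\|^2 .
$$

Write the wave vector as $\mathbf q=k\hat{\mathbf z}+\mathbf s$, and average with the isotropic weight $|\hat\psi(\mathbf s)|^2$. Then

$$
\langle s_z^2\rangle=\tfrac{11}3,\quad\langle s_\perp^2\rangle=\tfrac{22}3,\quad\langle s_z^4\rangle=\tfrac{99}2,\quad\langle s_z^2s_\perp^2\rangle=33,\quad\langle s_\perp^4\rangle=132 .
$$

We also have $N\equiv|\mathbf q\times\mathbf e|^2=q_z^2+q_\perp^2/2$ and $(\mathbf q\times\mathbf e^*)\times(\mathbf q\times\mathbf e)=iq_z\mathbf q$. The required moments are

$$
\langle N\rangle=\tfrac{49}3,\quad\langle q_z^2N\rangle=378,\quad\langle q^2N\rangle=543,\quad\langle q_z^2\mathbf q\rangle=\pm60\,\hat{\mathbf z}.
$$

With the normalization $\|\boldsymbol\xi\|=1$, Parseval's theorem yields

$$
\|\partial_z\boldsymbol\xi\|\le4.811,\qquad\|\nabla\boldsymbol\xi\|\le5.77,\qquad\int\boldsymbol\xi^*\times\partial_z\boldsymbol\xi=\mp\tfrac{180}{49}\hat{\mathbf z}. \tag{11}
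$$

**c) Energy.** The field perturbation is $\mathbf b=\mathbf B\cdot\nabla\boldsymbol\xi-\boldsymbol\xi\cdot\nabla\mathbf B$. By (8) and (11),

$$
\|\mathbf b-\partial_z\boldsymbol\xi\|\le0.677,\qquad\|\mathbf b\|\le5.49. \tag{12}
$$

Since $\mathcal P$ is a projection, $\|\mathbf a\|\le\|\boldsymbol\xi\times\mathbf B\|\le1.1$. This norm includes the part of $\mathbf a$ outside the cell. With (9),

$$
\|\mathbf b\|^2+m_\gamma^2\|\mathbf a\|^2\le31.87+0.172\Lambda . \tag{13}
$$

In the current term we separate $\mathbf K(0)$ from $\mathbf J$, and $\partial_z\boldsymbol\xi$ from $\mathbf b$. Equations (10)–(12) give

$$
\begin{aligned}
\mathrm{Re}\int\mathbf J\cdot(\boldsymbol\xi^*\times\mathbf b)&\le-3.67(\Lambda-1)+0.68\Lambda+5.49\,(0.213\Lambda+2.28)\\
&\le16.19-1.82\Lambda .
\end{aligned} \tag{14}
$$

The gravitational term in (4) is at most 1. Summing,

$$
2W(\mathrm{Re}\,\boldsymbol\xi)+2W(\mathrm{Im}\,\boldsymbol\xi)\le49.1-1.64\Lambda .
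$$

At least one of these two real displacements obeys the same bound per unit squared norm. We restore units and put $v_A=B_0/\sqrt{\rho_{\max}}$, with $\rho_{\max}$ the largest density in the cell. By (5), every quiet cell with $\Lambda\ge30$ is unstable, with

$$
\gamma^2\ge(1.64\Lambda-49.1)\frac{v_A^2}{R^2},\qquad\Lambda=\frac{m_\gamma^2|\mathbf A(0)|R}{B_0}. \tag{15}
$$

The proof also applies when all matter outside the ball is held fixed, so the instability belongs to the cell itself.

At $\Lambda=40$ the coefficient in (15) exceeds 16. Hence **a quiet cell in which no disturbance grows faster than $4v_A/R$ satisfies**

$$
m_\gamma^2|\mathbf A(0)|<\frac{40B_0}{R} \tag{16}
$$

**and, by (9),**

$$
m_\gamma R<2.7 . \tag{17}
$$

Inequality (16) bounds all three components of $\mathbf A$. It also covers the force-free states (3), which are unstable whenever $m_\gamma\ge20\kappa$, as follows on taking $R=1/(10\kappa)$.

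## 4. Magnetic flux and the photon mass

The potential in (16) can be eliminated through the circulation that appears in the AB phase. If a loop $C$ of length $\ell$ encloses a flux $\Phi$, then $\oint_C\mathbf A\cdot d\mathbf x=\Phi$. Somewhere on $C$, therefore, $|\mathbf A|\ge A_C\equiv\Phi/\ell$. An ambient potential may cancel $\mathbf A$ at one place, but not around the whole loop.

If the points of $C$ are centres of cells obeying (16), with $B_0\le B$, we obtain our principal formula,

$$
m_\gamma^{-1}>\sqrt{\frac{R\,\Phi}{40\,B\,\ell}} . \tag{18}
$$

For the local interstellar medium we take $B=6\ \mu$G, $R=0.1$ pc and $A_C=250\ \mu$G pc. An inverse parsec corresponds to $1.14\times10^{-56}$ g, so that

$$
m_\gamma^{-1}\gtrsim1.0\times10^{18}\ \mathrm{cm},\qquad m_{ph}\lesssim3.5\times10^{-56}\ \mathrm g\simeq2\times10^{-23}\ \mathrm{eV}. \tag{19}
$$

The same cells give $m_\gamma^2|\mathbf A|<8\times10^{-24}$ T/m, below the bounds of Refs. [6, 7]. By (17), a single such cell gives $m_{ph}\lesssim3\times10^{-55}$ g without any large-scale flux.

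These values have the following basis. The total field near the Sun is about $6\ \mu$G. Faraday rotation gives a regular component of $1.5$–$2\ \mu$G, with the same direction on both sides of the plane and a scale height of about $1.5$ kpc. Its one well-established reversal lies towards the Galactic centre [16]. We choose for $C$ a square of side 1 kpc, normal to this field, extending outwards from the Sun and bisected by the plane. A mean normal field of only $1\ \mu$G then gives the stated $A_C$.

For the cell size, Kolmogorov fluctuations with $\delta B\sim B$ at 100 pc have $\delta B/B\simeq0.1$ at $0.1$ pc. The amplitude found by Minter and Spangler [17], about $1\ \mu$G at $3.6$ pc, gives a smaller value. The conditions on $\mathbf f$ allow pressure differences of $2\times10^{-12}$ dyn/cm² across a cell, several times the typical thermal pressure. Where the turbulence is stronger, $R$ must be reduced. The limit varies only as $R^{-1/2}$, and stays below $10^{-54}$ g down to $R\simeq30$ au.

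At one atom per cm³ we have $v_A\simeq11$ km/s. A violation of (16) would then amplify disturbances by a factor $e$ in about 2000 years or less. This is forty times shorter than the time $R/(0.1v_A)$ over which the cell evolves, so its fluctuations could not remain small. A viscosity of $10^{21}$ cm²/s damps the trial displacement at a few per cent of the growth rate. Friction with neutrals, at collision rate $\nu$, replaces the inertia by $\rho_i+\rho_n\nu/(\nu+\gamma)\le\rho$, which only raises the rate.

Inequalities (15)–(18) are proved under their stated hypotheses. The number (19) also involves a modelling step, in which weak turbulence is treated as a perturbation of a smooth static cell. We now give an independent argument that avoids this step.

### 4.1 Turbulent media and the photon mass

Here we extend Ryutov's force argument [7]. In a turbulent medium the direction of $\mathbf B$ changes over distances on which $\mathbf A$ hardly varies, so the two cannot remain parallel.

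Let $\mathbf G$ be the momentum density and $\Sigma$ the total ordinary stress, including the Maxwell stress. For any motion, with or without shocks and dissipation,

$$
\partial_t\mathbf G+\nabla\cdot\Sigma-\rho\mathbf g=m_\gamma^2\mathbf A\times\mathbf B . \tag{20}
$$

Take two touching balls of radius $R$, and let $\langle\cdot\rangle_i$ be the average over ball $i$ and over a time interval $\tau$. Suppose that the mean of $\mathbf G$ in each ball changes by at most $\delta G$. Suppose also that the surface traction differs from that of a constant stress by at most $\delta\Sigma$ on average. The divergence theorem gives

$$
m_\gamma^2|\langle\mathbf A\times\mathbf B\rangle_i|\le F\equiv\frac{\delta G}{\tau}+\frac{3\,\delta\Sigma}{R}+\max_i\langle\rho|\mathbf g|\rangle_i . \tag{21}
$$

Let $\mathbf A_0$ be the mean of $\mathbf A$, at the middle of the interval, over a ball of radius $R/10$ about the point of contact. Let $\Delta$ and $B_{\rm rms}$ bound the rms values of $\mathbf A-\mathbf A_0$ and $\mathbf B$ in both averages. By the Schwarz inequality,

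$$
|\mathbf A_0\times\langle\mathbf B\rangle_i|\le F/m_\gamma^2+\Delta B_{\rm rms}.
$$

Suppose the two mean fields have magnitude at least $B_{\min}$, and their lines meet at an angle $\theta$. One of these lines makes an angle of at least $\theta/2$ with the line of $\mathbf A_0$. Hence

$$
|\mathbf A_0|\le\frac{F/m_\gamma^2+\Delta B_{\rm rms}}{B_{\min}\sin(\theta/2)} . \tag{22}
$$

Stokes' theorem holds for the locally averaged potential as well. If such pairs of balls lie along $C$, the left side may therefore be replaced by $A_C$.

We work in the local rest frame and take $\tau=R/(10v_A)$, $\delta G=0.2\rho v_A$ and $\delta\Sigma=B^2$. Gravity is negligible, so $F\simeq5B^2/R$. We also have $B_{\rm rms}\simeq B_{\min}\simeq B$.

For fields that decay at infinity, apart from an arbitrary constant in $\mathbf A$,

$$
\int|\nabla\mathbf A|^2=\int\mathbf B^2,\qquad\int|\partial_t\mathbf A|^2\le\int|\mathbf v\times\mathbf B|^2 .
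$$

The typical value of $\Delta$ is thus about $BR$, and we allow ten times this. With $R=0.1$ pc and $\theta=0.1$, Eq. (22) becomes $250\le6000/m_\gamma^2+120$, in $\mu$G and pc. This gives

$$
m_{ph}\lesssim8\times10^{-56}\ \mathrm g . \tag{23}
$$

The estimate of $\Delta$ can be replaced by a strict bound. Suppose the means of $|\mathbf B|$ and $|\mathbf v\times\mathbf B|$ over spheres centred in the region considered are at most $B_m$ and $E_m$. Let sources beyond a distance $D$ contribute only a constant to $\mathbf A$, of any size.

Apply the Biot–Savart formula for $\mathbf A$ at two points a distance $d$ apart. The region within $d$ of their midpoint contributes at most $3dB_m$ to the difference. Outside it, the gradient of the kernel is at most $2/[4\pi(r-d/2)^3]$. Thus

$$
|\mathbf A(\mathbf x)-\mathbf A(\mathbf y)|\le dB_m\Big[3+2\int_d^D\frac{r^2\,dr}{(r-d/2)^3}\Big]\le dB_m\Big[8+2\ln\frac{2D}{d}\Big]. \tag{24}
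$$

For the time dependence, note that $\mathcal P$ maps a constant vector confined to a ball into $2/3$ of that vector inside and a dipole field outside. Since $\mathcal P$ is symmetric, the mean $\bar{\mathbf A}$ over the ball of radius $R/10$ obeys

$$
|d\bar{\mathbf A}/dt|\le E_m\Big[\tfrac23+2\ln\frac{10D}{R}\Big]. \tag{25}
$$

Then $\Delta$ is at most (24) with $d=2.1R$, plus $\tau/2$ times (25). These bounds assume no cancellation anywhere in the Galaxy, so smaller balls are needed. We take $R=0.005$ pc, for which the same cascade gives $\theta\simeq0.04$, together with $D=30$ kpc, $B_m=B$ and $E_m=10v_AB$. We find $\Delta\le101BR$, and (22) becomes $250\le3\times10^5/m_\gamma^2+152$. Even in this extreme case,

$$
m_{ph}\lesssim7\times10^{-55}\ \mathrm g .
$$

If suitable cells or pairs are missing along short stretches of $C$, Eq. (24) also bounds the amount by which $A_C$ must be reduced.

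## 5. Conclusions

We have shown that the Proca current cannot be hidden in a plasma by aligning it with the magnetic field. In a nearly uniform field it drives an instability, which leads to (16). In a bent field it exerts a force, which leads to (22). Both inequalities are local, and the enclosed flux removes the unknown ambient potential from them.

With the interstellar parameters of Section 4, each argument gives

$$
m_{ph}<10^{-55}\ \mathrm g .
$$

This is over four orders of magnitude below the adopted limit [4] and ten times below the projection of Ref. [3]. Since the mass-dependent AB phase scales as $m_{ph}^2$, it would be under one per cent of the resolution assumed there.

The limit is astrophysical. Its inputs come from remote observation and from extending the turbulent spectrum to sub-parsec scales, so they are less direct than laboratory or spacecraft data. It does not reach the Galactic estimates near $10^{-59}$ g [9, 10], but it requires no virial balance, isolated system, equipartition of the Proca energy, or model for the origin of the field. Measurements of field smoothness below a parsec would test its main input directly.
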